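\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PO}{\mathrm{PO}}
\newcommand{\bPO}{\mathbf{PO}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\Comm}{\mathrm{Comm}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

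\title[Quasi-arithmeticity and trace rings of gluings]{On quasi-arithmeticity and trace rings of hyperbolic gluings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Bogachev, Guschin and Vesnin, the building blocks of a quasi-arithmetic hyperbolic gluing inherit its adjoint trace field and ambient group. We turn this theorem into a necessary and sufficient criterion, valid for any number of blocks. We then prove that the remaining Vinberg invariant, the trace ring, is subject to no constraint at all: for every $n\ge2$ and every admissible quadratic form of signature $(n,1)$, the trace rings of a gluing and of its two blocks can be prescribed independently. The blocks can be made incommensurable unless both are arithmetic, and isometric whenever their trace rings agree.

In particular, every commensurability class of arithmetic hyperbolic manifolds of simplest type contains a manifold which a connected totally geodesic hypersurface separates into two incommensurable pieces. This settles two questions of Bogachev, Guschin and Vesnin.
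\end{abstract}

\maketitle

\section{Introduction}

Gluing along totally geodesic hypersurfaces has been a basic source of nonarithmetic hyperbolic lattices since the work of Gromov and Piatetski-Shapiro \cite{GPS}. Some gluings are \emph{quasi-arithmetic} in the sense of Vinberg \cite{Vin67} and others are not \cite{Tho}, and gluings of quasi-arithmetic pieces have been used to produce infinite families of incommensurable Coxeter polytopes \cite{BDR,GMZZ}. This raises the problem of relating the arithmetic of a gluing to that of its pieces. We consider it for the three commensurability invariants of a lattice $\Gamma$ defined by Vinberg \cite{Vin71}: the \emph{adjoint trace field} $k_\Gamma$, the \emph{ambient group} $\G_\Gamma$, and the \emph{trace ring} $A_\Gamma$ (see Section~\ref{sec:prelim}).

Let $\Gamma<\Isom(\HH^n)$, $n\ge2$, be a lattice. A \emph{wall system} for $\Gamma$ is a non-empty, locally finite, $\Gamma$-invariant family of pairwise disjoint hyperplanes (\emph{walls}) with finitely many orbits, such that the stabilizer of each wall acts on it as a lattice. The walls cut $\HH^n$ into \emph{chambers}. If $D$ is a chamber with stabilizer $\Delta_D$, then $D/\Delta_D$ is a \emph{building block} of $\HH^n/\Gamma$. The group $\Gamma_D$ generated by $\Delta_D$ and the reflections in the walls of $D$ is a lattice, which we call a \emph{block lattice}. When the block is a manifold, $\Gamma_D$ contains the fundamental group of its double with index two.

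The gluing is \emph{simple} if there is one orbit of walls and there are two orbits of chambers. In this case let $H$ be a wall, $r$ the reflection in $H$, $\Gamma_0$ the stabilizer of $H$, and $\Delta_1,\Delta_2$ the stabilizers of the two adjacent chambers. Then
$$
\Gamma=\Delta_1*_{\Gamma_0}\Delta_2,\qquad \Gamma_1=\langle\Delta_1,r\rangle,\qquad \Gamma_2=\langle\Delta_2,r\rangle .
$$
This is the setting of Bogachev, Guschin and Vesnin \cite[Theorem 1.1]{BGV}. They proved that if $\Gamma$ is quasi-arithmetic, then so are $\Gamma_1$ and $\Gamma_2$, with the same field and ambient group. They also proved that $\Gamma_1$ and $\Gamma_2$ are commensurable if $\Gamma$ is nonarithmetic and $r\in\Comm(\Gamma)$.

Our first theorem replaces both implications by equivalences. Given a wall $H$, choose walls $H_1,H_2\ne H$ of the two chambers adjacent to $H$ whose distance $\rho(H_1,H_2)$ is positive, and put
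$$
t(H_1,H_2)=\frac{\cosh\rho(H_1,H_2)}{\cosh\rho(H_1,H)\,\cosh\rho(H,H_2)}-1 .
$$
For $n\ge3$ we record one such number for each orbit of walls. For $n=2$ we record two, $t(H_1,H_2)$ and $t(H_1,uH_2)$, where $u\in\Gamma$ is a non-trivial translation along $H$. We call the recorded numbers the \emph{gluing parameters}; any choices will do. Commensurability is understood up to conjugation, and two lattices are \emph{directly commensurable} if their intersection has finite index in both.

\begin{theorem}\label{th:criterion}
Let $\Gamma_1,\dots,\Gamma_s$ be the block lattices of a wall system for $\Gamma$, one for each orbit of chambers. Let $k_i$ be their adjoint trace fields, and put $K=k_1\cdots k_s$.
\begin{itemize}
\item[\textnormal{(1)}] The field $k_\Gamma$ is generated over $K$ by the gluing parameters.
\item[\textnormal{(2)}] $\Gamma$ is quasi-arithmetic if and only if all $\Gamma_i$ are quasi-arithmetic and the gluing parameters lie in $K$. In this case all $\Gamma_i$ have the same adjoint trace field and ambient group as $\Gamma$.
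\item[\textnormal{(3)}] If $n$ is odd, then $\Gamma$ is quasi-arithmetic if and only if all $\Gamma_i$ are quasi-arithmetic with a common adjoint trace field and ambient group.
\item[\textnormal{(4)}] For a simple gluing, $\Gamma_1$ and $\Gamma_2$ are directly commensurable if and only if either
\textnormal{(a)} $\Gamma$ is nonarithmetic and $r\in\Comm(\Gamma)$, or
\textnormal{(b)} $\Gamma$ is quasi-arithmetic and both $\Gamma_i$ are arithmetic.
\end{itemize}
\end{theorem}

Parts (1)--(3) are close to work of Mila \cite{Mila21}. He identified the trace field of a gluing of manifolds with the field of definition of the gluing isometry, showed that each gluing step is at most quadratic, and proved that gluing commensurable arithmetic pieces does not enlarge the field in odd dimensions. Part (1) is a metric form of his identification, and (3) extends his parity theorem to quasi-arithmetic orbifolds.

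The main result of this paper concerns the trace ring. Let $f$ be an admissible form over a totally real number field $k$. A lattice with ambient group $\bPO_f$ has trace ring $\OOO_{k,S}$, the ring of $S$-integers, for a finite set $S$ of primes at which $f$ is isotropic. We call such sets \emph{allowed}; for $n\ge4$ every finite set of primes is allowed. The lattice is arithmetic exactly when $S=\emptyset$.

\begin{theorem}\label{th:rings}
Let $n\ge2$, let $f$ be an admissible quadratic form of signature $(n,1)$ over $k$, and let $S$, $S_1$, $S_2$ be arbitrary allowed sets. There is a finite-volume hyperbolic manifold $M=\HH^n/\Gamma$, orientable if $n\ge3$, which is a simple gluing $M_1\cup_NM_2$ such that $\Gamma$, $\Gamma_1$, $\Gamma_2$ are quasi-arithmetic with ambient group $\bPO_f$ and
$$
A_\Gamma=\OOO_{k,S},\qquad A_{\Gamma_1}=\OOO_{k,S_1},\qquad A_{\Gamma_2}=\OOO_{k,S_2}.
$$
Moreover:
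\begin{itemize}
\item[\textnormal{(i)}] unless $S_1=S_2=\emptyset$, one can choose $\Gamma_1$ and $\Gamma_2$ incommensurable;
\item[\textnormal{(ii)}] if $S_1=S_2$, one can instead choose $M_1$ and $M_2$ isometric.
\end{itemize}
\end{theorem}

The conditions in (i) and (ii) are plainly necessary. Thus Theorems~\ref{th:criterion} and~\ref{th:rings} determine all the Vinberg invariants that a quasi-arithmetic simple gluing and its blocks can have together. For instance, all eight patterns of arithmeticity and nonarithmeticity of $(\Gamma,\Gamma_1,\Gamma_2)$ occur in every dimension. The case $S=\emptyset$ gives the following.

\begin{corollary}\label{cor:arith}
For $n\ge2$, every commensurability class of arithmetic lattices of simplest type in $\Isom(\HH^n)$, cocompact or not, contains the fundamental group of
\begin{itemize}
\item[\textnormal{(1)}] a manifold which a connected totally geodesic hypersurface separates into two incommensurable blocks, whose trace rings can be chosen either different or equal;
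\item[\textnormal{(2)}] a manifold glued from two copies of a manifold with connected totally geodesic boundary whose ordinary double is nonarithmetic.
\end{itemize}
\end{corollary}

It was asked in \cite[Question 5.2]{BGV} whether the blocks of a (quasi-)arithmetic gluing have the same trace ring, and in \cite[Question 5.3]{BGV} whether there are arithmetic gluings with incommensurable blocks that are compact or have dimension at least $3$. Part (1) of the corollary answers the first question negatively and the second affirmatively. The earlier examples were cusped surfaces \cite[Theorem 1.3]{BGV}. Part (2) extends to all dimensions the $3$-dimensional examples of DeBlois \cite{DB} and Brody, see \cite[Theorem 1.5]{BGV}.

Finally, the parity assumption in Theorem~\ref{th:criterion}(3) cannot be removed for any ambient group. Mila \cite{Mila21} gave examples for particular forms in even dimensions $n\ge4$, and we use the same mechanism.

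\begin{theorem}\label{th:even}
Let $n\ge2$ be even and let $f$ be any admissible form of signature $(n,1)$. There is a simple gluing which is not quasi-arithmetic, although both of its block lattices are arithmetic with ambient group $\bPO_f$.
\end{theorem}

\begin{remark}
The proof of Theorem~\ref{th:rings} has two ingredients. Subgroup separability \cite{BHW} provides blocks with a prescribed boundary whose fundamental group spans the same matrix ring as a given arithmetic lattice. We then place two arithmetic lattices and the reflection $r$ in a suitable relative position at each prime. Closing an unwanted boundary component with a free involution is a device of Long and Reid \cite{LR}; see also \cite{KRS}. Reflections were used by Mila \cite{Mila18} to create denominators in trace rings, and incommensurable manifolds with equal trace rings were constructed in \cite{MilaDoc}.
\end{remark}

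\subsection*{Structure of the paper}
Section~\ref{sec:prelim} collects the facts we need on Vinberg's invariants, spinor kernels, gluing and separability. In Section~\ref{sec:proofs} we prove Theorem~\ref{th:criterion} (Section~\ref{sec:criterion}), construct the blocks (Section~\ref{sec:blocks}) and the local data (Section~\ref{sec:local}), and deduce Theorems~\ref{th:rings} and~\ref{th:even}. Section~\ref{sec:open} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Adjoint trace fields and ambient groups}
We use the hyperboloid model $\HH^n\subset\R^{n,1}$ with inner product $(\cdot,\cdot)$. We view $\Isom(\HH^n)$ as the group of linear isometries preserving $\HH^n$. If $e,e'$ are unit normals of disjoint hyperplanes $H,H'$, then $|(e,e')|=\cosh\rho(H,H')$. The reflection in a vector $v$ is denoted by $r_v$.

For a lattice $\Gamma$ put $k_\Gamma=\Q(\tr\Ad\gamma:\gamma\in\Gamma)$. By Vinberg \cite{Vin71}, $\Gamma$ lies in the group of $k_\Gamma$-points of a $k_\Gamma$-form $\G_\Gamma$ of the real algebraic group $\PO_{n,1}$, and this form is unique up to isomorphism. The lattice is \emph{quasi-arithmetic} if $k_\Gamma$ is a totally real number field and $\G_\Gamma$ is compact at all its non-identity embeddings.

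For a field $F\subset\R$, an \emph{$F$-structure} is an $F$-form $V$ of $\R^{n,1}$ on which $(\cdot,\cdot)$ takes values in $F$. Let $f$ be its quadratic form. The group of $F$-points of $\bPO_f$ is
$$
\PO(V)=\{\gamma\in\Isom(\HH^n):\gamma V=cV\text{ for some }c\in\R^\times\}.
$$
If $c^2\in F$, then $cV$ is an $F$-structure with the same group. We call $V$ and $f$ \emph{admissible} if $F$ is a totally real number field and $f$ is definite at all non-identity embeddings. Two forms with isomorphic groups $\bPO_f$ are similar \cite[2.6]{GPS}.

A hyperplane has \emph{finite volume} for $\Gamma$ if its stabilizer acts on it as a lattice. The next lemma is known for manifolds, cf.\ \cite[Section 2]{Mila21}. We give a proof that covers orbifolds and the case $n=2$.

\begin{lemma}\label{lem:structure}
Let $\Gamma$ be a lattice.
\begin{itemize}
\item[\textnormal{(1)}] If $\Gamma$ has a hyperplane of finite volume, then there is a $k_\Gamma$-structure $V$ such that $\Gamma<\PO(V)$ and every hyperplane of finite volume has a normal in $V$.
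\item[\textnormal{(2)}] If $\Gamma<\PO(V)$ for an $F$-structure $V$, then $k_\Gamma\subset F$. If $V$ is admissible, then $F$ is generated by the adjoint traces of the powers of any loxodromic element of $\Gamma$. In that case $\Gamma$ is quasi-arithmetic with field $F$ and ambient group $\bPO_f$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Put $k=k_\Gamma$. The Lie algebra of $\G_\Gamma$ is a $\Gamma$-invariant $k$-form $\mathfrak g_k$ of $\mathfrak{so}(n,1)=\wedge^2\R^{n,1}$. Let $e$ be the unit normal of a hyperplane of finite volume, and let $W=e^\perp$. By Borel density, $\wedge^2W$ is the Lie algebra of the Zariski closure of its stabilizer. So $\wedge^2W$ is defined over $k$, and so is its Killing complement $e\wedge W$.

Put $W_k=\{w\in W:e\wedge w\in\mathfrak g_k\}$ and $V=ke\oplus W_k$. The Killing product of $e\wedge w$ and $e\wedge w'$ is a non-zero rational multiple of $(w,w')$, so $V$ is a $k$-structure. Their bracket is $\pm w\wedge w'$, so $\mathfrak g_k=\wedge^2V$. Thus each $\gamma\in\Gamma$ permutes the $V$-rational planes, and hence the $V$-rational lines. This gives $\gamma\in\PO(V)$. For any other hyperplane of finite volume, the normal line is the common kernel of a subalgebra defined over $k$, so it is $V$-rational.

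(2) The first claim holds because $\Ad\Gamma$ preserves $\wedge^2V$. A loxodromic element has a power whose adjoint trace exceeds $\dim\mathfrak{so}(n,1)$. If $V$ is admissible, every non-identity embedding of $F$ sends this trace to a number of absolute value at most $\dim\mathfrak{so}(n,1)$. No such embedding fixes it, so it generates $F$.
\end{proof}

\subsection{Trace rings and arithmeticity}
Let $V$ be an admissible $k$-structure and $\Gamma<\PO(V)$ a lattice. The trace ring $A_\Gamma$ is the integral closure in $k$ of $\Z[\tr\Ad\gamma:\gamma\in\Gamma]$. It is a commensurability invariant \cite{Vin71}. It equals $\OOO_{k,S}$, where $S$ is the set of primes at which some adjoint trace is non-integral. The set $S$ is finite because $\Gamma$ is finitely generated. It is allowed because $\bPO_f(k_\pp)$ is compact when $f$ is anisotropic at $\pp$.

We use the following standard facts. The lattice $\Gamma$ is arithmetic if and only if $S=\emptyset$. All arithmetic lattices in $\PO(V)$ are directly commensurable, and their commensurator is $\PO(V)$ \cite{Bor}. These are the arithmetic lattices \emph{of simplest type}, and every arithmetic lattice with a hyperplane of finite volume is of this kind. The commensurator of a nonarithmetic lattice is a lattice \cite[Chapter IX]{Mar}.

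If $\Gamma$ lies in the orthogonal group $\Or(V)$, then $S$ is also the set of primes at which some \emph{ordinary} trace $\tr\gamma$ is non-integral. Indeed, a matrix group has $\pp$-integral traces if and only if all eigenvalues of its elements are units at $\pp$. The eigenvalues of $\Ad\gamma$ are the products $\lambda_i\lambda_j$, $i<j$, of eigenvalues of $\gamma$. As $\dim V\ge3$, these are all units if and only if all $\lambda_i$ are.

\subsection{Spinor kernels}\label{sec:spinor}
A subscript $\pp$ denotes completion. Let $\Omega(V)<\SO(V)$ and $\Omega(V_\pp)<\SO(V_\pp)$ be the kernels of the spinor norm. They are normal in the orthogonal groups and contain all squares. The group $\Omega(V_\pp)$ is open, and $\Omega(V)$ acts on $\HH^n$ preserving orientation. For an $\OOO_k$-lattice $L\subset V$, the group $\Or(L)$ is finitely generated, so $\Omega(V)\cap\Or(L)$ has finite index in it.

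\begin{theorem}[Strong approximation, {\cite[104:4]{OM}}]\label{th:SA}
Let $T$ be a finite set of primes. The group of $\gamma\in\Omega(V)$ with $\gamma L_\pp=L_\pp$ for all $\pp\notin T$ is dense in $\prod_{\pp\in T}\Omega(V_\pp)$.
\end{theorem}

Write $J^x=xJx^{-1}$. Call two subgroups of $\Or(V_\pp)$ \emph{far apart} if the group they generate contains an element with non-integral trace. Let $\|x\|$ be the largest absolute value of an entry of $x$ in a fixed basis.

\begin{lemma}\label{lem:far}
Let $J<\Omega(V_\pp)$ be compact and open, and let $x,y\in\Or(V_\pp)$. If $\|x^{-1}y\|$ exceeds a constant depending only on $J$, then $J^x$ and $J^y$ are far apart.
\end{lemma}

\begin{proof}
The group $J$ is Zariski dense in $\SO(V_\pp)$, so it spans $\End(V_\pp)$. Hence its $\OOO_\pp$-span contains $cE_{ij}$ for some $c\ne0$ and all matrix units $E_{ij}$. Put $z=x^{-1}y$. If $J$ and $J^z$ are not far apart, then all the numbers
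$$
c^2\tr(E_{ij}zE_{lm}z^{-1})=c^2z_{jl}(z^{-1})_{mi}
$$
are integral, so $\|z\|\,\|z^{-1}\|\le|c|^{-2}$. Since $\det z=\pm1$, we have $\|z^{-1}\|\ge1$, and so $\|z\|\le|c|^{-2}$.
\end{proof}

\subsection{Gluing and separability}\label{sec:gluing}
Gluing complete finite-volume hyperbolic manifolds by isometries between totally geodesic boundary components of finite volume yields a complete finite-volume manifold \cite[2.10]{GPS}. The same holds if one boundary component is identified with itself by a free isometric involution. Indeed, the result is double covered by two copies of the manifold glued by that involution.

A discrete group with a finite-sided Dirichlet polyhedron is geometrically finite, and Dirichlet polyhedra of lattices are finite-sided \cite[Chapter 12]{Rat}.

\begin{theorem}[Bergeron--Haglund--Wise {\cite[Corollary 1.12]{BHW}}]\label{th:BHW}
A geometrically finite subgroup of an arithmetic lattice of simplest type is an intersection of subgroups of finite index.
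\end{theorem}

\noindent This includes non-cocompact lattices; see the final remark of \cite{BHW} and \cite[Theorem 6.2]{KRS}.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{th:criterion}}\label{sec:criterion}
Fix a wall $H$ with unit normal $e$ and adjacent chambers $D_1,D_2$. Let $\Gamma_0<\Gamma$ be the stabilizer of $e$.

We first check that gluing parameters exist. A block has finite volume, so $D_i$ is not a half-space and has a wall $H_i\ne H$. For $n=2$ the walls cover closed geodesics, so no two of them are asymptotic. If $n\ge3$ and $H_1,H_2$ are asymptotic, then both touch $\partial H$ at the same point. In that case we move $H_2$ by an element of $\Gamma_0$ that does not fix this point.

\medskip
(1) Let $F$ be the field generated over $K$ by the gluing parameters, and let $V$ be the $k_\Gamma$-structure given by Lemma~\ref{lem:structure}. Every wall has a normal in $V$, so the reflections in the walls lie in $\PO(V)$. Hence all block lattices lie in $\PO(V)$, and $K\subset k_\Gamma$. If $v,v_1,v_2\in V$ are normals of $H,H_1,H_2$, then
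$$
1+t(H_1,H_2)=\left|\frac{(v_1,v_2)(v,v)}{(v_1,v)(v,v_2)}\right|\in k_\Gamma .
$$
Thus $F\subset k_\Gamma$.

For the reverse inclusion, apply Lemma~\ref{lem:structure} to one block lattice in each orbit and transport the resulting structures by $\Gamma$. This attaches to each chamber $D$ a $k_{\Gamma_D}$-structure $V_D$. It is defined up to a real scalar and depends $\Gamma$-equivariantly on $D$. We claim that $FV_{D_1}$ and $FV_{D_2}$ are proportional. By equivariance we may assume that $H$ is a wall at which the parameters were recorded.

Rescale $V_i=V_{D_i}$ so that it contains $e$, and let $W_i=V_i\cap e^\perp$. The group $\Gamma_0$ lies in $\PO(V_i)$ and fixes $e$, so it preserves $W_i$. The wall $H_i$ has a normal $e+w_i$ with $0\ne w_i\in W_i$. Since $H_i$ misses $H$, we have $(w_i,w_i)\le0$. Since $H_1$ and $H_2$ are on opposite sides of $H$, the vectors $w_1,w_2$ lie in opposite halves of the closed light cone. So $(w_1,w_2)\ge0$. Equality would make $w_1,w_2$ isotropic and proportional, and $H_1,H_2$ asymptotic. Therefore
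\begin{equation}\label{eq:t}
t(H_1,H_2)=(w_1,w_2)>0 .
\end{equation}

Let $n\ge3$. By Borel density, $\Gamma_0$ acts absolutely irreducibly on $e^\perp$. By Burnside's theorem, its $K$-span is $\End_K(KW_1)$, and it is also $\End_K(KW_2)$. A rank-one idempotent of this algebra maps $KW_1$ and $KW_2$ onto $K$-lines $Kw$ and $Kcw$ with $c\in\R^\times$. These lines generate the two modules, so
\begin{equation}\label{eq:c}
KW_2=cKW_1,\qquad c^2\in K .
\end{equation}
By \eqref{eq:t} we have $t(H_1,H_2)\in cK^\times$. Hence $c\in F$ and $FV_1=FV_2$.

Let $n=2$. Then $w_i$ is timelike, so $w_i,uw_i$ is a basis of $W_i$. The numbers $(w_1,w_2)$ and $(w_1,uw_2)$ lie in $F$. The characteristic polynomial of $u$ on $e^\perp$ has coefficients in $K$, so $(w_1,u^jw_2)\in F$ for all $j\in\Z$. Thus $(W_1,W_2)\subset F$, and again $FV_1=FV_2$.

The claim shows that all the structures $FV_D$ are proportional. Hence $\Gamma<\PO(FV_D)$, and $k_\Gamma\subset F$.

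\medskip
(2) If $\Gamma$ is quasi-arithmetic, then $V$ is admissible. All block lattices lie in $\PO(V)$, so Lemma~\ref{lem:structure}(2) shows that they are quasi-arithmetic with the field and ambient group of $\Gamma$. The parameters lie in $k_\Gamma=K$.

Conversely, suppose that all block lattices are quasi-arithmetic. Adjacent ones share a loxodromic element, so by Lemma~\ref{lem:structure}(2) they all have field $K$. If the parameters lie in $K$, then the proof of (1) gives $\Gamma<\PO(V_D)$, and $V_D$ is admissible.

\medskip
(3) Necessity follows from (2). For sufficiency, note that $V_1$ and $V_2$ are similar spaces of even dimension $n+1$. So their determinants agree modulo $(K^\times)^2$. By \eqref{eq:c} the ratio of these determinants is $c^{2n}$ modulo squares, whence $c^n\in K$. As $n$ is odd and $c^2\in K$, we get $c\in K$. Thus every parameter lies in $K$, and (2) applies.

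\medskip
(4) In case (a), the lattice $\Comm(\Gamma)$ contains both $\Gamma_i=\langle\Delta_i,r\rangle$; this is the argument of \cite{BGV}. In case (b), both $\Gamma_i$ are arithmetic lattices in the same group $\PO(V)$. In either case they are directly commensurable.

Conversely, suppose that they are directly commensurable. Then $C=\Comm(\Gamma_1)=\Comm(\Gamma_2)$ contains $\Gamma$ and $r$. If the $\Gamma_i$ are nonarithmetic, then $C$ is a nonarithmetic lattice, and (a) holds. If they are arithmetic, then $C=\PO(V_1)$ with $V_1$ admissible, and (b) holds. \qed

\subsection{Construction of blocks}\label{sec:blocks}
From now on $V$ is an admissible $k$-structure with form $f$. For a group $\Phi<\Or(V)$, let $\Z[\Phi]$ be its $\Z$-span in $\End(V)$. Fix a spacelike vector $e\in V$, and let $H$ be the hyperplane orthogonal to it. We consider arithmetic lattices $\Lambda<\Or(V)$ satisfying
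\begin{equation}\label{eq:star}
\text{$\Lambda$ is torsion-free, and each $\lambda\in\Lambda$ has $\lambda e=e$ or $\lambda H\cap H=\emptyset$.}\tag{$*$}
\end{equation}

\begin{proposition}\label{prop:block}
Let $\Lambda$ satisfy \eqref{eq:star}, and let $\Gamma_0<\Lambda$ fix $e$ and act on $H$ as a lattice. Let $\sigma\in\Or(V)$ be an isometry of $\HH^n$ with $\sigma e=-e$, such that $\langle\Gamma_0,\sigma\rangle$ is torsion-free and contains $\Gamma_0$ with index two. Then, on either side of $H$, there is a convex domain $D$ with $H\subset\partial D$ and a group $\Delta$ such that $D/\Delta$ is a complete finite-volume manifold with connected totally geodesic boundary $H/\Gamma_0$, and
$$
\Gamma_0<\Delta<\langle\Lambda,\sigma\rangle,\qquad \Lambda\subset\Z[\Delta].
$$
Given a nonarithmetic lattice $C$, one can also ensure that no conjugate of $C$ contains $\Delta$.
\end{proposition}

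The proof uses two lemmas. Fix $o\in H$. If $go\neq o$, let $B(g)$ be the closure in $\overline{\HH^n}$ of the half-space $\{x:\rho(x,go)\le\rho(x,o)\}$. Then $g$ maps the complement of $B(g^{-1})$ into $B(g)$. For an open set $U\subset\overline{\HH^n}$ that meets $\partial\HH^n$, let $\mathcal E(U)$ be the set of $g\in\Lambda$ for which $B(g)$ and $B(g^{-1})$ are disjoint and contained in $U$.

\begin{lemma}\label{lem:generate}
The set $\mathcal E(U)$ generates $\Lambda$.
\end{lemma}

\begin{proof}
Let $\lambda\in\Lambda$. The pairs $(h^+,h^-)$ of attracting and repelling points of loxodromic elements $h\in\Lambda$ are dense in $\partial\HH^n\times\partial\HH^n$. Choose $h$ with $h^\pm\in U$ and $\lambda h^+\ne h^-$. Both for $g_m=h^m$ and for $g_m=h^m\lambda h^m$ we have $g_m^{\pm1}o\to h^\pm$, so the sets $B(g_m^{\pm1})$ shrink to $h^\pm$. Hence $h^m$ and $h^m\lambda h^m$ lie in $\mathcal E(U)$ for large $m$.
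\end{proof}

\begin{lemma}\label{lem:finite}
Suppose that $\Phi<\Isom(\HH^n)$ contains a loxodromic element $a$ and spans $\End(\R^{n,1})$. Then only finitely many conjugates of a given lattice $C$ contain $\Phi$.
\end{lemma}

\begin{proof}
Let $g^{-1}\Phi g<C$, and fix a point $x$ on the axis of $a$. The group $C$ has finitely many conjugacy classes of loxodromic elements with the translation length of $a$. So, after changing $g$ within $gC$, we may assume that $g^{-1}x$ lies in a fixed compact set. Then $g$ also lies in a fixed compact set. Let $X\subset\Phi$ be a finite spanning set. Since $C$ is discrete, there are finitely many possibilities for the map $X\to C$, $b\mapsto g^{-1}bg$. This map determines $g$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:block}]
Let $H^+$ be the open half-space on the chosen side, and let $H^-$ be its closed complement.

\smallskip\noindent\emph{Step 1: a free product.}
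The Dirichlet polyhedron $R\subset\HH^n$ of $\Gamma_0$ centered at $o$ is the preimage of a finite-sided polyhedron of $H$ under orthogonal projection. Choose disjoint open sets $U_1,U_2,\ldots\subset\overline{\HH^n}$ that meet $\partial\HH^n$ and satisfy $U_j\cap\HH^n\subset H^+\cap\operatorname{int}R$. For any $g_j\in\mathcal E(U_j)$, put $\Phi_m=\langle\Gamma_0,g_1,\dots,g_m\rangle$. Ping-pong shows the following:
\begin{itemize}
\item $\Phi_m=\Gamma_0*\langle g_1\rangle*\dots*\langle g_m\rangle$;
\item its Dirichlet polyhedron is obtained from $R$ by removing the interiors of the $2m$ half-spaces $B(g_j^{\pm1})$, so $\Phi_m$ is geometrically finite;
\item every element of $\Phi_m\setminus\Gamma_0$ maps $H^-$ into $H^+$.
\end{itemize}

We choose the $g_j$ one at a time, starting from $\Phi_0=\Gamma_0$. Suppose that $\Z[\Phi_m]\ne\Z[\Lambda]$. Then the elements of $\Lambda$ that are units of $\Z[\Phi_m]$ form a proper subgroup of $\Lambda$. By Lemma~\ref{lem:generate} we can take $g_{m+1}$ outside it, and then $\Z[\Phi_{m+1}]\supsetneq\Z[\Phi_m]$. The additive group $\Z[\Lambda]$ is finitely generated because $\Lambda$ preserves an $\OOO_k$-lattice. So after finitely many steps $\Z[\Phi_m]=\Z[\Lambda]$.

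Now $\Phi_m$ spans $\End(\R^{n,1})$. By Lemma~\ref{lem:finite} it lies in only finitely many conjugates of $C$. None of them contains the arithmetic lattice $\Lambda$. For each of them, Lemma~\ref{lem:generate} lets us add one more generator $g_j$ outside it. Call the resulting group $\Phi$. Then $\Z[\Phi]=\Z[\Lambda]$, and no conjugate of $C$ contains $\Phi$.

\smallskip\noindent\emph{Step 2: a finite cover.}
Let $\Lambda_e$ be the stabilizer of $e$ in $\Lambda$. It contains $\Gamma_0$ with finite index, and $\Phi\cap\Lambda_e=\Gamma_0$. The family $\Lambda H$ is locally finite. Choose $x\in H^+$ so close to $o$ that the segment $(o,x]$ meets no member of $\Lambda H$.

The set $\HH^n\setminus\Phi H^-$ is convex and $\Phi$-invariant, and it contains $x$. So it contains the segments $[x,g_jx]$. These segments meet finitely many members $\lambda_1H,\dots,\lambda_lH$ of $\Lambda H$, and none of them belongs to $\Phi H$. Therefore
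$$
Z=(\Lambda_e\setminus\Gamma_0)\cup\lambda_1\Lambda_e\cup\dots\cup\lambda_l\Lambda_e
$$
is a finite union of left cosets of $\Gamma_0$, and it is disjoint from $\Phi$. By Theorem~\ref{th:BHW} there is a finite-index subgroup $\Lambda'<\Lambda$ that contains $\Phi$ and omits one representative of each of these cosets. As $\Gamma_0<\Lambda'$, it omits all of $Z$.

Consequently $N=H/\Gamma_0$ is an embedded two-sided hypersurface in $\HH^n/\Lambda'$, and no member of $\Lambda'H$ meets a segment $[x,g_jx]$. Let $D'$ be the chamber of $\Lambda'H$ containing $x$. It is adjacent to $H$, and its stabilizer $\Theta<\Lambda'$ contains $\Gamma_0$ and all the $g_j$. Thus $\Phi<\Theta$.

\smallskip\noindent\emph{Step 3: the second boundary component.}
The manifold $D'/\Theta$ is a component of $\HH^n/\Lambda'$ cut along $N$. If its boundary is connected, take $D=D'$ and $\Delta=\Theta$. Otherwise it has exactly one other boundary component, of the form $\lambda H/\lambda\Gamma_0\lambda^{-1}$ with $\lambda\in\Lambda'$. The element $\lambda\sigma\lambda^{-1}$ exchanges the sides of $\lambda H$. It induces an involution of this component, which is free because $\langle\Gamma_0,\sigma\rangle$ is discrete and torsion-free. Identify the component with itself by this involution. By Section~\ref{sec:gluing} we obtain a complete finite-volume manifold $D/\Delta$ with boundary $N$, where
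$$
\Delta=\langle\Theta,\lambda\sigma\lambda^{-1}\rangle,\qquad D=\Delta D'.
$$
In both cases $\Phi<\Delta<\langle\Lambda,\sigma\rangle$.
\end{proof}

\subsection{Local data}\label{sec:local}
Let $S,S_1,S_2$ be allowed sets, and put $T=S\cup S_1\cup S_2$.

\begin{proposition}\label{prop:local}
There exist a spacelike vector $e\in V$ with reflection $r$, isometries $\sigma,\tau\in\Or(V)$ of $\HH^n$, an $\OOO_k$-lattice $L\subset V$ invariant under $r,\sigma,\tau$, a prime $\qq\notin T$, and compact open subgroups $J_1(\pp),J_2(\pp)<\Omega(V_\pp)$ for $\pp\in T$, with the following properties for all $\pp\in T$ and $i=1,2$.
\begin{itemize}
\item[\textnormal{(a)}] $\sigma e=\tau e=-e$, $\tau^2=1$ and $\tau\sigma\tau=\sigma^{-1}$. The element $\sigma$ is loxodromic, and it preserves orientation if $n\ge3$.
\item[\textnormal{(b)}] $\sigma^2\in J_i(\pp)$, and a sequence of odd powers of $\sigma^2$ tends to $1$ in $\Or(V_\qq)$.
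\item[\textnormal{(c)}] If $\pp\in S_i$, then $\langle J_i(\pp),r\rangle$ contains an element with non-integral trace. Otherwise $\langle J_i(\pp),r,\sigma\rangle$ is bounded.
\item[\textnormal{(d)}] If $\pp\in S$, then $J_1(\pp)$ and $J_2(\pp)$ are far apart. Otherwise $\langle J_1(\pp),J_2(\pp),\sigma\rangle$ is bounded.
\item[\textnormal{(e)}] If $S_1=S_2$, then $J_2(\pp)=\tau J_1(\pp)\tau^{-1}$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: a basis.}
Put $T'=S\setminus(S_1\cup S_2)$. By weak approximation, choose a spacelike $e_0\in V$ such that $e_0^\perp$ is isotropic at the primes of $T'$. Choose a prime $\qq\notin T$, of odd residue characteristic $\ell$, at which $e_0^\perp$ is isotropic. Then choose an orthogonal basis $e_1,\dots,e_n$ of $e_0^\perp$, with $e_n$ timelike, such that
\begin{itemize}
\item the plane $P=ke_0\oplus ke_1$ is isotropic at each prime of $S_1\cup S_2$;
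\item the plane $Q=ke_{n-1}\oplus ke_n$ is isotropic at each prime of $T'$;
\item if $n\ge3$, then $Q$ is anisotropic at $\qq$.
\end{itemize}
These are open conditions at distinct places, and each can be met locally. For the first, $e_0^\perp$ represents $-f(e_0)$ at every prime where $V$ is isotropic. For the third, an isotropic space of dimension at least $3$ over $k_\qq$ contains an anisotropic plane. So weak approximation and the Gram--Schmidt process give such a basis. Let $L^0$ be its $\OOO_k$-span.

Define three diagonal involutions, all of which preserve $L^0$. Put $r=r_{e_0}$. Let $\tau$ be $-1$ on $e_0,e_1,e_{n-1}$ and $+1$ on the other basis vectors (for $n=2$, the vectors $e_1$ and $e_{n-1}$ coincide). Put $\sigma_0=r_{e_0}r_{e_1}$ if $n\ge3$, and $\sigma_0=-1$ if $n=2$. Regard $\SO(P)$ and $\SO(Q)$ as acting trivially on $P^\perp$ and $Q^\perp$, respectively. Then:
\begin{itemize}
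\item $\SO(P)$ commutes with $\sigma_0$ and $\tau$, while $r$ acts on $P$ as a reflection;
\item $\SO(Q)$ commutes with $\sigma_0$ and $r$, while $\tau$ acts on $Q$ as a reflection.
\end{itemize}

\smallskip\noindent\emph{Step 2: the groups $J_i(\pp)$.}
Fix $\pp\in T$. Put $\widehat J=\Or(L^0_\pp)$ and $J=\widehat J\cap\Omega(V_\pp)$. Choose isotropic vectors $v,v'\in V_\pp$ with $(v,v')=1$, according to the following three types.
\begin{itemize}
\item[I.] If $\pp\in S_1\cup S_2$ but $\pp\notin S\cap S_1\cap S_2$, let $v,v'$ span $P_\pp$. Then $(rv,v)\ne0$.
\item[II.] If $\pp\in T'$, let $v,v'$ span $Q_\pp$. Then $(\tau v,v)\ne0$.
\item[III.] If $\pp\in S\cap S_1\cap S_2$, choose $v$ with $(rv,v)\ne0$ and $(\tau v,v)\ne0$. This is possible because the isotropic vectors are Zariski dense in the irreducible cone $f=0$, and the forms $(rv,v)$ and $(\tau v,v)$ are not multiples of $f$.
\end{itemize}
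Let $g\in\SO(V_\pp)$ send $v\mapsto zv$ and $v'\mapsto z^{-1}v'$, and fix their orthogonal complement. Then $(g^{-1}xgv,v)=z^2(xv,v)$ for every $x$. By Lemma~\ref{lem:far}, if $|z|$ is large enough, then $J^g$ is far apart from $J$, from $J^{rg}$ in types I and III, and from $J^{\tau g}$ in types II and III.

Define the groups by the table below, exchanging the indices $1$ and $2$ when $\pp\in S_2\setminus S_1$.
\begin{center}
\begin{tabular}{cccccc}
\toprule
$\pp\in S$ & $\pp\in S_1$ & $\pp\in S_2$ & type & $J_1(\pp)$ & $J_2(\pp)$\\
\midrule
no & yes & no & I & $J^g$ & $J^g\cap J$\\
no & yes & yes & I & $J^g$ & $J^g$\\
yes & yes & no & I & $J^g$ & $J$\\
yes & no & no & II & $J^g$ & $J^{\tau g}$\\
yes & yes & yes & III & $J^g$ & $J^{\tau g}$\\
\bottomrule
\end{tabular}
\end{center}

We check (c)--(e) with $\sigma_0$ in place of $\sigma$. The non-integrality assertions follow from the choice of $z$. Here we use that $\langle J^g,r\rangle\supset J^{rg}$, and that in the last row $\langle J_2(\pp),r\rangle$ is conjugate to $\langle J_1(\pp),r\rangle$ by $\tau$. The boundedness assertions follow from the commutation relations of Step 1:
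\begin{itemize}
\item in rows 1 and 2, $\langle J_1(\pp),J_2(\pp),\sigma_0\rangle<\widehat J^g$;
\item in rows 1 and 3, $\langle J_2(\pp),r,\sigma_0\rangle<\widehat J$;
\item in row 4, $\langle J_1(\pp),r,\sigma_0\rangle<\widehat J^g$ and $\langle J_2(\pp),r,\sigma_0\rangle<\widehat J^{\tau g}$.
\end{itemize}
If $S_1=S_2$, only rows 2, 4 and 5 occur, and in row 2 we have $J^{\tau g}=J^{g\tau}=J^g$. This gives (e).

Put $J_0(\pp)=J_1(\pp)\cap J_2(\pp)$ for $\pp\in T$. Let $J_0(\qq)$ be the pro-$\ell$ group of elements of $\Or(L^0_\qq)\cap\Omega(V_\qq)$ congruent to $1$ modulo $\qq$. Properties (c)--(e) are unaffected if $r,\tau,\sigma_0$ are multiplied on the right by elements of $J_0(\pp)$. Property (b) holds as soon as $\sigma^2\in J_0(\pp)$ for all $\pp\in T\cup\{\qq\}$, since then $\sigma^{2\ell^j}\to1$ at $\qq$. It remains to replace $\sigma_0$ by a loxodromic element.

\smallskip\noindent\emph{Step 3: the case $n\ge3$.}
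Take $e=e_0$ and $L=L^0$. The plane $Q$ is anisotropic over $k$ and indefinite at exactly one real place. By Dirichlet's unit theorem, $\SO(L\cap Q)$ contains an element $u$ of infinite order. After passing to a power, $u$ lies in $\Omega(V)$ and in $J_0(\pp)$ for all $\pp\in T\cup\{\qq\}$. Put $\sigma=\sigma_0u$. Then $\sigma^2=u^2$ and $\tau\sigma\tau=\sigma_0u^{-1}=\sigma^{-1}$, so (a)--(e) hold.

\smallskip\noindent\emph{Step 4: the case $n=2$.}
In this step $\pp$ ranges over $T\cup\{\qq\}$. Each $V_\pp$ is isotropic, so it represents every element of $k_\pp$. By weak approximation there is a spacelike $w\in V$ such that $f(w)\det V$ is a square at each $\pp$. This number is the spinor norm of $-r_w$, so $-r_w\in\Omega(V_\pp)$. Choose $b_\pp\in J_0(\pp)\cap\SO(Q_\pp)$ with $b_\pp^2\ne1$.

By Theorem~\ref{th:SA} there is $\gamma\in\Omega(V)$ that is as close as we wish to $-r_wb_\pp$ at each $\pp$, and that preserves the completions of an $r_w$-invariant $\OOO_k$-lattice at all other primes. Then $\sigma=r_w\gamma$ is close to $-b_\pp$. Hence $\sigma\in\sigma_0J_0(\pp)$, $\sigma^2\in J_0(\pp)$ and $\sigma^2\ne1$. The eigenvalues of $\sigma$ are algebraic integers, since $\sigma$ generates a bounded group at every prime.

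As $\sigma$ reverses the orientation of $\HH^2$ and $\sigma^2\neq1$, it is a glide reflection. Let $e\in V$ span its $(-1)$-eigenspace; this vector is spacelike. The number $-1$ is a simple eigenvalue of $-b_\pp$, with eigenvector $e_0$. So the line of $e$ is close to that of $e_0$ at each $\pp$. Choose a spacelike $e'\in V\cap e^\perp$ close to $e_1$ at each $\pp$, and replace $r$ and $\tau$ by $r_e$ and $r_er_{e'}$. If the approximations are close enough, this changes $r$ and $\tau$ only by elements of $J_0(\pp)$, so (b)--(e) hold.

The new $\tau$ is a half-turn about a point on the axis of $\sigma$, which gives (a). Finally, $\langle\sigma\rangle$ preserves an $\OOO_k$-lattice and has finite index in $\langle r,\sigma,\tau\rangle$. So the latter group preserves an $\OOO_k$-lattice $L$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:rings}}\label{sec:rings}
Take the data of Proposition~\ref{prop:local}, and let $H$ be the hyperplane orthogonal to $e$.

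\smallskip\noindent\emph{Step 1: two arithmetic lattices.}
For $m\ge1$ and $i=1,2$, let $\Lambda_i$ be the group of $\gamma\in\Omega(V)$ such that
\begin{itemize}
\item $\gamma\in J_i(\pp)$ for $\pp\in T$;
\item $\gamma L_\pp=L_\pp$ for $\pp\notin T$;
\item $\gamma\equiv1\pmod{\qq^m}$ on $L_\qq$.
\end{itemize}
This is an arithmetic lattice, directly commensurable with $\Or(L)$. By Theorem~\ref{th:SA} it is dense in $J_i(\pp)$ for each $\pp\in T$.

For large $m$ it satisfies \eqref{eq:star}, by an argument going back to Millson \cite{Mil}. Torsion-freeness is Minkowski's lemma. The numbers $x_\lambda=(\lambda e,e)/(e,e)-1$, for $\lambda\in\Lambda_i$, lie in $\mathfrak a\qq^m$, where $\mathfrak a$ is a fractional ideal independent of $m$. If $\lambda H$ meets $H$, then all conjugates of $x_\lambda$ have absolute value at most $2$. For large $m$, comparing norms gives $x_\lambda=0$. Since $e$ and $\lambda e$ span a positive definite space, this means $\lambda e=e$.

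Fix such an $m$. By (b) we may replace $\sigma$ by an odd power so that $\sigma^2\in\Lambda_1\cap\Lambda_2$. Properties (a)--(e) are preserved.

\smallskip\noindent\emph{Step 2: the hypersurface.}
The order of $\sigma^2$ modulo $2^jL$ is unbounded as $j\to\infty$, while its odd part is bounded. So there is a finite-index normal subgroup $\Pi$ of $\Or(L)$, contained in $\Lambda_1\cap\Lambda_2$, modulo which $\sigma^2$ has even order. Let $\Pi_e$ be the stabilizer of $e$ in $\Pi$. It is normalized by $\sigma$ and $\tau$. Put
$$
\Gamma_0=\langle\sigma^2\rangle\,\Pi_e<\Lambda_1\cap\Lambda_2 .
$$
This group fixes $e$ and is normalized by $\sigma$ and $\tau$. It acts on $H$ as a lattice: for $n\ge3$ by the theorem of Borel and Harish-Chandra, and for $n=2$ because it contains the translation $\sigma^2$.

The group $\langle\Gamma_0,\sigma\rangle=\langle\sigma\rangle\Pi_e$ contains $\Gamma_0$ with index two, and we claim that it is torsion-free. A non-trivial torsion element would have the form $\sigma^j\pi$ with $j$ odd and $\pi\in\Pi_e$. Its square would lie in the torsion-free group $\Gamma_0$ and so be trivial. Then $\sigma^{2j}\in\Pi$, which contradicts the choice of $\Pi$.

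\smallskip\noindent\emph{Step 3: the gluing.}
Apply Proposition~\ref{prop:block} to $\Lambda_1$ on one side of $H$ and to $\Lambda_2$ on the other. We obtain manifolds $M_i=D_i/\Delta_i$ with common connected boundary $N=H/\Gamma_0$, and
\begin{equation}\label{eq:sandwich}
\Delta_i<\langle\Lambda_i,\sigma\rangle,\qquad\Lambda_i\subset\Z[\Delta_i].
\end{equation}
The manifold $M=M_1\cup_NM_2$ is a simple gluing with group $\Gamma=\langle\Delta_1,\Delta_2\rangle$ and block lattices $\Gamma_i=\langle\Delta_i,r\rangle$. By (a) it is orientable if $n\ge3$. All three lattices lie in $\Or(V)$. By Lemma~\ref{lem:structure}(2) they are quasi-arithmetic with field $k$ and ambient group $\bPO_f$.

We now compute the trace rings. By \eqref{eq:sandwich},
$$
\langle\Lambda_i,r\rangle\subset\Z[\Gamma_i],\qquad \Gamma_i<\langle\Lambda_i,r,\sigma\rangle .
$$
If $\pp\notin T$, the last group preserves $L_\pp$. If $\pp\in T\setminus S_i$, it is bounded at $\pp$ by (c). In both cases $\Gamma_i$ has $\pp$-integral traces.

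If $\pp\in S_i$, then by (c) some word in $r$ and elements of $J_i(\pp)$ has non-integral trace. This is an open condition, and $\Lambda_i$ is dense in $J_i(\pp)$. So some element of $\langle\Lambda_i,r\rangle$ has non-integral trace at $\pp$. That element is a $\Z$-linear combination of elements of $\Gamma_i$, and one of them must also have non-integral trace. Hence $A_{\Gamma_i}=\OOO_{k,S_i}$.

The same argument, using (d) and the inclusions
$$
\langle\Lambda_1,\Lambda_2\rangle\subset\Z[\Gamma],\qquad\Gamma<\langle\Lambda_1,\Lambda_2,\sigma\rangle,
$$
gives $A_\Gamma=\OOO_{k,S}$.

\smallskip\noindent\emph{Step 4: assertions \textnormal{(i)} and \textnormal{(ii)}.}
If $S_1\ne S_2$, the trace rings already distinguish $\Gamma_1$ from $\Gamma_2$. If $S_1=S_2\ne\emptyset$, construct $M_1$ first. Then $\Gamma_1$ is nonarithmetic, so $C=\Comm(\Gamma_1)$ is a nonarithmetic lattice. Choose $\Delta_2$ so that it lies in no conjugate of $C$. Every lattice commensurable with $\Gamma_1$ lies in a conjugate of $C$, so (i) follows.

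For (ii), property (e) gives $\Lambda_2=\tau\Lambda_1\tau^{-1}$. The element $\tau$ exchanges the sides of $H$ and normalizes both $\Gamma_0$ and $\langle\sigma\rangle$. So we may take $D_2=\tau D_1$ and $\Delta_2=\tau\Delta_1\tau^{-1}$. Then \eqref{eq:sandwich} still holds, and $M_2$ is isometric to $M_1$. \qed

\medskip
Corollary~\ref{cor:arith} follows by taking $S=\emptyset$ and a prime $\pp$ at which $f$ is isotropic. For part (1), use (i) with $S_1=\{\pp\}$ and $S_2=\emptyset$ or $S_2=\{\pp\}$. For part (2), use (ii) with $S_1=S_2=\{\pp\}$.

\begin{remark}\label{rem:hyperplane}
For $n\ge3$, the proof allows $e$ to be any spacelike vector of $V$ such that $e^\perp$ is isotropic at the primes of $S\setminus(S_1\cup S_2)$. This is no restriction if $n\ge5$ or if $S=\emptyset$. In these cases $N$ can be taken to be a quotient of any given $V$-rational hyperplane.
\end{remark}

\subsection{Proof of Theorem~\ref{th:even}}
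Apply Proposition~\ref{prop:local} with $T=\emptyset$. Put $W=V\cap e^\perp$ and $L_W=L\cap W$. We may replace $L$ by $\OOO_ke\oplus L_W$.

Since $n$ is even, $W$ is an orthogonal sum of planes $W_j$. Let $E\supset k$ be a totally imaginary number field containing all $\sqrt{-\det W_j}$. A non-zero norm $\mu=N_{E/k}(x)$ is totally positive. It is a similarity factor of each $W_j$, and hence of $W$. Take a prime of $k$ that splits completely in $E$, and choose $x$ with valuation $1$ at one prime above it and $0$ at the others. Then $\mu$ is not a square in $k$. Put
$$
V'=k\sqrt\mu\,e\oplus W,\qquad L'=\OOO_k\sqrt\mu\,e\oplus L_W .
$$
The $k$-structure $V'$ is admissible, and its form is equivalent to $\mu f$. Both $r$ and $\sigma$ preserve $L'$.

Let $\Lambda_1$ and $\Lambda_2$ be the principal congruence subgroups of level $\qq^m$ in $\Omega(V)\cap\Or(L)$ and $\Omega(V')\cap\Or(L')$. For large $m$ both satisfy \eqref{eq:star}, as in Step 1 of Section~\ref{sec:rings}. They have the same stabilizer of $e$, because for an element fixing $e$ all the defining conditions depend only on its restriction to $W$. Replace $\sigma$ by an odd power with $\sigma^2\in\Lambda_1$, and construct $\Gamma_0<\Lambda_1$ as in Step 2 of Section~\ref{sec:rings}. Then $\Gamma_0<\Lambda_2$ as well.

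Proposition~\ref{prop:block} now gives a simple gluing with $\Gamma_1<\Or(L)$ and $\Gamma_2<\Or(L')$. Both block lattices are arithmetic with ambient group $\bPO_f$. The walls $H_1$ and $H_2$ have normals $e+w_1$ and $\sqrt\mu\,e+w_2$ with $w_i\in W$. By \eqref{eq:t},
$$
t(H_1,H_2)=\frac{(w_1,w_2)}{\sqrt\mu\,(e,e)}\in\sqrt\mu\,k^\times .
$$
This number is not in $k$, so $\Gamma$ is not quasi-arithmetic by Theorem~\ref{th:criterion}(2). \qed

\section{Open problems}\label{sec:open}

Corollary~\ref{cor:arith} produces manifolds in a given commensurability class. It does not produce covers of a given manifold.

\begin{question}
Does every arithmetic hyperbolic manifold of simplest type and dimension at least $3$ have a finite cover containing a connected separating totally geodesic hypersurface?
\end{question}

\noindent The hyperplane could not then be prescribed as in Remark~\ref{rem:hyperplane}. Indeed, a two-sided non-separating hypersurface of a closed orientable manifold is non-zero in rational homology, and so is every component of its preimage in a finite cover.

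For $n=2$ our construction uses a glide reflection, so the resulting surfaces may be non-orientable.

\begin{question}
For which ternary forms and which triples $(S,S_1,S_2)$ can the surface in Theorem~\ref{th:rings} be chosen orientable?
\end{question}

Finally, Theorem~\ref{th:rings} covers only gluings that are themselves quasi-arithmetic.

\begin{question}
Which triples of trace rings occur for simple gluings of quasi-arithmetic blocks when the gluing is not quasi-arithmetic?
\end{question}

\begin{thebibliography}{99}

\bibitem{BHW} {\sc N.~Bergeron, F.~Haglund, and D.~T. Wise}, {\em Hyperplane sections in arithmetic hyperbolic manifolds}, J. Lond. Math. Soc. (2), 83 (2011), pp.~431--448.

\bibitem{BDR} {\sc N.~Bogachev, S.~Douba, and J.~Raimbault}, {\em Infinitely many commensurability classes of compact Coxeter polyhedra in $\mathbb H^4$ and $\mathbb H^5$}, Adv. Math., 448 (2024), 109705.

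\bibitem{BGV} {\sc N.~Bogachev, D.~Guschin, and A.~Vesnin}, {\em On quasi-arithmeticity of hyperbolic gluings}, arXiv:2307.07000.

\bibitem{Bor} {\sc A.~Borel}, {\em Density and maximality of arithmetic subgroups}, J. Reine Angew. Math., 224 (1966), pp.~78--89.

\bibitem{DB} {\sc J.~DeBlois}, {\em On the doubled tetrus}, Geom. Dedicata, 144 (2010), pp.~1--23.

\bibitem{GPS} {\sc M.~Gromov and I.~Piatetski-Shapiro}, {\em Non-arithmetic groups in Lobachevsky spaces}, Publ. Math. IH\'ES, 66 (1988), pp.~93--103.

\bibitem{GMZZ} {\sc L.~Guo, J.~Ma, Y.~Zang, and F.~Zheng}, {\em Several families of incommensurable noncompact hyperbolic Coxeter polytopes}, arXiv:2607.14715.

\bibitem{KRS} {\sc A.~Kolpakov, A.~W. Reid, and L.~Slavich}, {\em Embedding arithmetic hyperbolic manifolds}, Math. Res. Lett., 25 (2018), pp.~1305--1328; arXiv:1703.10561.

\bibitem{LR} {\sc D.~D. Long and A.~W. Reid}, {\em Constructing hyperbolic manifolds which bound geometrically}, Math. Res. Lett., 8 (2001), pp.~443--455.

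\bibitem{Mar} {\sc G.~A. Margulis}, {\em Discrete subgroups of semisimple Lie groups}, Springer, 1991.

\bibitem{Mila18} {\sc O.~Mila}, {\em Nonarithmetic hyperbolic manifolds and trace rings}, Algebr. Geom. Topol., 18 (2018), pp.~4359--4373.

\bibitem{MilaDoc} {\sc O.~Mila}, {\em Non-commensurable hyperbolic manifolds with the same trace ring}, Doc. Math., 26 (2021), pp.~733--742.

\bibitem{Mila21} {\sc O.~Mila}, {\em The trace field of hyperbolic gluings}, Int. Math. Res. Not. IMRN, (2021), pp.~4392--4412; arXiv:1911.13157.

\bibitem{Mil} {\sc J.~J. Millson}, {\em On the first Betti number of a constant negatively curved manifold}, Ann. of Math. (2), 104 (1976), pp.~235--247.

\bibitem{OM} {\sc O.~T. O'Meara}, {\em Introduction to quadratic forms}, Springer, 1963.

\bibitem{Rat} {\sc J.~G. Ratcliffe}, {\em Foundations of hyperbolic manifolds}, 2nd ed., Springer, 2006.

\bibitem{Tho} {\sc S.~Thomson}, {\em Quasi-arithmeticity of lattices in $\mathrm{PO}(n,1)$}, Geom. Dedicata, 180 (2016), pp.~85--94.

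\bibitem{Vin67} {\sc \`E.~B. Vinberg}, {\em Discrete groups generated by reflections in Loba\v{c}evski\u{\i} spaces}, Mat. Sb. (N.S.), 72 (114) (1967), pp.~471--488.

\bibitem{Vin71} {\sc \`E.~B. Vinberg}, {\em Rings of definition of dense subgroups of semisimple linear groups}, Math. USSR--Izv., 5 (1971), pp.~45--55.

\end{thebibliography}

\end{document}
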